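\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bbP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\newcommand{\V}{\mathsf V}
\newcommand{\res}{\operatorname{res}}
\newcommand{\gys}{\operatorname{gys}}
\newcommand{\supp}{\operatorname{supp}}

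\title[Mirror theorems without positivity]{Mirror theorems for root stacks and relative pairs without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be any simple normal crossings divisor in a smooth projective variety or Deligne--Mumford stack $X$. From the genus-zero theories of the strata of $(X,D)$ we build one series whose hypergeometric modifications parametrize the entire Lagrangian cones of all the root stacks $X_{D,r}$. No nefness is assumed, and non-ambient insertions are included. For a variety $X$ we also construct an $I$-function for the entire relative cone. When $D$ is smooth and nef, we give a closed formula with arbitrarily many negative contact orders.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth projective variety and $D$ a smooth nef divisor. Fan, Tseng and You \cite{FTY} proved that
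\begin{equation}\label{eq:FTY}
\sum_d J_{X,d}(t,z)Q^d\,
\frac{\prod_{0<a\le D\cdot d}(D+az)}
{\prod_{\langle a\rangle=\langle D\cdot d/r\rangle,\ 0<a\le D\cdot d/r}(D/r+az)}\,
\one_{\langle -D\cdot d/r\rangle}
\end{equation}
lies on Givental's cone of the root stack $X_{D,r}$. They also proved an extended version, and they let $r\to\infty$ to obtain a mirror theorem for the pair $(X,D)$. Their proof uses quantum Lefschetz in a toric stack bundle, and it brings three restrictions: $D$ is nef, $X$ is a variety, and the classes at orbifold markings are restricted from $X$.

Tseng and You \cite{TYa} extended \eqref{eq:FTY} to simple normal crossings divisors with nef components. The results closest to ours are those of You \cite{You25a,You25b}. He treats non-nef divisors by evaluating $J_X$ at a descendant parameter, the mirror map of a $\bbP^1$-bundle over $D$. This produces particular slices of the cone, expressed through the cohomology of an ambient projective bundle; see \cite[Theorem 3.1]{You25b}. Wang and You \cite{WY} compare a non-nef smooth pair with a projective bundle at the level of virtual cycles. There are also reconstruction theorems, which determine the invariants of root stacks and pairs from those of the strata but do not give $I$-functions \cite{MP,TY16,CDW,BNR}.

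In this paper we remove all three restrictions, and we obtain the whole cone in place of a slice.

\subsection{Orbifold Gromov--Witten theory of root stacks}
Formula \eqref{eq:FTY} cannot be extended to non-nef divisors by changing the hypergeometric factor (Example \ref{ex:F2}). The coefficients of negative degree have to be classes on $D$. We first explain this for a smooth divisor in a variety.

Grade the coefficient ring so that $Q^d$ has weight $D\cdot d$. Consider a series $G=\sum_{n\in\Z}G_n$ whose weight $n$ part takes values in $H^*(X)$ for $n\ge0$ and in $H^*(D)$ for $n<0$. With $a$ running over $\nu+\Z$, put
\begin{equation}\label{eq:gamma}
\gamma_\nu(x)=\prod_{0<a\le\nu}(x+az)\quad(\nu\ge0),\qquad
\gamma_\nu(x)=\prod_{\nu<a<0}(x+az)^{-1}\quad(\nu<0).
\end{equation}
We call $G$ \emph{admissible} if
\[
\sum_n\frac{\iota_*G_n}{\gamma_n(D)}\in\cL_X
\qquad\text{and}\qquad
\sum_nG_n|_D\in\cL_D .
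\]
Here $\iota_*$ is push-forward from the locus on which a class is defined. For a simple normal crossings divisor there is one such condition for each stratum (Definition \ref{def:adm}).

\begin{theorem}[=Theorems \ref{thm:main} and \ref{thm:converse}]
Let $X$ be a smooth proper Deligne--Mumford stack with projective coarse space, and let $D=D_1+\dots+D_k$ be a simple normal crossings divisor. A series $G$ is admissible if and only if, for every $r\in\Z_{>0}^k$, the $I$-function
\[
I_{X_{D,r}}(G)=\sum_n\frac{\iota_*\bigl(G_n\one_{\langle -n/r\rangle}\bigr)}{\prod_i\gamma_{n_i/r_i}(D_i/r_i)}
\]
lies on the cone $\cL_{X_{D,r}}$.
\end{theorem}

The conditions defining admissibility are overdetermined, but there are enough solutions to account for every point of every cone.

\begin{theorem}[=Proposition \ref{prop:exist} and Theorem \ref{thm:whole}]
There is an admissible series $\GG(Q,x,z)$, computed from the genus-zero invariants of the strata by the recursion \eqref{eq:rec}, such that $I_{X_{D,r}}(\GG)$ parametrizes the entire cone $\cL_{X_{D,r}}$ for every $r$.
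\end{theorem}

When the $D_i$ are nef, the recursion has solutions in closed form. They show that \eqref{eq:FTY} and its extended version hold over any stack $X$ (Corollary \ref{cor:nef}). In \cite{FTY} this was proposed for convex $\cO_X(D)$; no convexity is needed.

\subsection{Relation to relative Gromov--Witten theory}
Let $X$ be a variety, and let $\cL_{(X,D)}$ be the cone of the relative theory with negative contact orders \cite{FWY,TYb}. The large $r$ limit $I_{(X,D)}(G)$ of our $I$-function lies on this cone. The limit loses the variables of large age, which correspond to negative contact orders. We restore them by an explicit differential operator $\V$, defined in \eqref{eq:V}.

\begin{theorem}[=Theorem \ref{thm:relwhole}]
For every simple normal crossings divisor $D\subset X$, the series $e^{\V}I_{(X,D)}(\GG)$ parametrizes the entire cone $\cL_{(X,D)}$.
\end{theorem}

The method gives a new formula already in the setting of \cite{FTY}. Let $x_a$ and $w_b$, for $a,b\ge1$, be variables for the contact orders $a$ and $-b$. For multi-indices $\mathbf i=(i_a)$ and $\mathbf j=(j_b)$ put
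\[
p=D\cdot d-\sum_a a\,i_a,\qquad n=p+\sum_b b\,j_b .
\]
Let $\varepsilon(n)=1$ for $n\le0$ and $\varepsilon(n)=0$ for $n>0$.

\begin{theorem}[=Theorem \ref{thm:closed}]
If $D$ is smooth and nef, then
\begin{equation}\label{eq:closed}
\sum_{d,\mathbf i,\mathbf j}J_{X,d}(t,z)Q^d
\frac{x^{\mathbf i}w^{\mathbf j}}{\mathbf i!\,\mathbf j!\,z^{|\mathbf i|+|\mathbf j|}}
\Bigl(\prod_{0<a\le D\cdot d}(D+az)\Bigr)
(D+pz)^{|\mathbf j|-1}(D+nz)^{\varepsilon(n)}[\one]_{-n}
\end{equation}
lies on $\cL_{(X,D)}$. For $\mathbf j=0$ the two powers are combined into $(D+nz)^{\varepsilon(n)-1}$.
\end{theorem}

At $w=0$ this is the extended relative $I$-function of \cite{FTY}. Certain invariants with several negative contact orders were computed earlier by You \cite{You22}.

Our proofs replace the hypersurface construction of \cite{FTY} by the deformation to the normal cone, with a root taken along the family of divisors. Several ideas come from earlier work. Iritani \cite{Iritani} uses the equivariant theory of the deformation to the normal cone to study blowups. Gu\'er\'e \cite{Guere} computes the general fibre of an equivariant family by localizing on the special fibre. The recursion in the poles follows Givental and Brown \cite{Brown}, and \cite{CCIT15,JTY} for orbifolds. The term ``admissible series'' is borrowed from Wang \cite{Wang}, who uses polynomiality in the equivariant parameter to prove quantum Lefschetz for semi-positive line bundles.

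\section{Preliminary}

\subsection{Orbifold Gromov--Witten theory}
We follow the conventions of \cite{AGV,Tseng}. Except for the family $W$ of Section \ref{sec:W}, our stacks are smooth proper Deligne--Mumford stacks over $\C$ with projective coarse space. They may be disconnected or empty. We write $\cI Y$ for the inertia stack of $Y$ and $\langle a\rangle$ for the fractional part of $a$. A divisor or line bundle and its first Chern class have the same name. Odd classes are allowed, with the usual sign rule.

A \emph{base} for $Y$ is a finite-dimensional local supercommutative $\C$-algebra $(R,\fm)$ with even elements $Q^d$, indexed multiplicatively by the effective curve classes. We require that $Q^d\in\fm$ for $d\ne0$ and that almost all $Q^d$ vanish. Pushing forward curve classes makes $R$ a base for substacks, root stacks and root gerbes of $Y$. A statement over a power series ring means the same statement over its finite-dimensional monomial quotients.

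For even $\bt\in H^*(\cI Y)\otimes\fm[z]$ set
\[
\cJ_Y(\bt)=z+\bt+P_Y(\bt),\qquad
P_Y(\bt)=\sum_{l,d,\alpha}\frac{Q^d}{l!}
\Bigl\langle\frac{\phi_\alpha}{z-\bar\psi},\bt(-\bar\psi),\dots,\bt(-\bar\psi)\Bigr\rangle^Y_{0,l+1,d}\phi^\alpha .
\]
The cone $\cL_Y=\cL_Y(R)$ is the set of these series. For $\bt=t$ independent of $z$ we get the $J$-function $J_Y(t,z)=\sum_dJ_{Y,d}(t,z)Q^d$. Write $f=[f]_++[f]_-$ for the splitting into nonnegative and negative powers of $z$. A series $f\equiv z \bmod \fm$ lies on $\cL_Y$ exactly when its \emph{defect}
\[
[f]_--P_Y([f]_+-z)
\]
vanishes. Every term of $P_Y$ has $d\ne0$ or $l\ge2$. Hence, for any ideal $\mathfrak a$,
\begin{equation}\label{eq:contract}
\bt\equiv\bt'\bmod\mathfrak a\quad\Longrightarrow\quad P_Y(\bt)\equiv P_Y(\bt')\bmod\fm\mathfrak a .
\end{equation}

Let $L=(L_1,\dots,L_k)$ be line bundles on $Y$. A \emph{grading for $L$} is a superalgebra grading $R=\bigoplus_{n\in\Q^k}R_n$ with $Q^d\in R_{L\cdot d}$. We call $n$ the weight. Let $\cI_nY$ be the part of $\cI Y$ on which each $L_i$ has age $\langle-n_i\rangle$. An even series $f$ is \emph{homogeneous} if its weight $n$ part $f_n$ is supported on $\cI_nY$ for every $n$. The degree of a line bundle on a twisted curve is congruent modulo $\Z$ to the sum of its ages at the markings. So $\cJ_Y(\bt)$ is homogeneous whenever $\bt$ is. We let $\partial_i$ be the derivation which is $n_i$ on $R_n$, and put
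\[
\Theta_i=L_i+z\partial_i .
\]

The tangent space $T_f$ at $f\in\cL_Y$ is the image of the differential of $\cJ_Y$. It maps isomorphically onto $H^*(\cI Y)\otimes R[z]$ under $[\,\cdot\,]_+$, and it is isotropic for $\Omega(u,v)=\operatorname{Res}_{z=0}(u(-z),v(z))\,dz$. By \cite{Givental}, \cite[Appendix B]{CCIT09}, it contains $f/z$, and it is the $R[z]$-module generated by the first derivatives of $J_Y(t,z)$ at some point $t=\tau$.

\begin{lemma}\label{lem:flow}
\emph{(a)} Let $\V_s$ be a $\C$-linear operator on homogeneous series which is polynomial in $s\in\C$ and whose values vanish modulo $\fm$. Suppose $\V_sf\in T_f$ for all $s$ and all homogeneous $f\in\cL_Y$. Then a polynomial solution of $df_s/ds=\V_sf_s$ with $f_0\in\cL_Y$ stays on $\cL_Y$.

\emph{(b)} If $p$ is a polynomial with even coefficients in $\fm$, then $\exp(p(\Theta_1,\dots,\Theta_k,z)/z)$ preserves $\cL_Y$.
\end{lemma}

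\begin{proof}
(a) Consider the functions of $(s,f)$ which are polynomial on finite-dimensional affine subspaces and vanish for $f\in\cL_Y$. The vector field $\partial/\partial s+\V_s$ preserves this class, since it is tangent to the graph $\C\times\cL_Y$. The coefficients of the defect are such functions. So all derivatives of the defect of $f_s$ vanish at $s=0$, and this defect is polynomial in $s$.

(b) The divisor equation expresses $\Theta_i$ of a first derivative of $J_Y$ at $\tau$ through $z$ times second derivatives. These lie in $T_f$ by the quantum differential equation. Thus $\Theta_iT_f\subset T_f$, and $p(\Theta,z)f/z\in T_f$. Now apply (a) with the empty family of line bundles, for which homogeneity is no condition.
\end{proof}

With $a$ running over $\nu+\Z$, put
\[
\Gamma_\nu(x)=\frac{\prod_{a\le\nu}(x+az)}{\prod_{a\le0}(x+az)} .
\]
Thus $1/\Gamma_\nu(x)=x/\gamma_\nu(x)$ if $\nu$ is a negative integer, and $\Gamma_\nu=\gamma_\nu$ otherwise.

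Let $\C^*$ act on the fibres of $L_i$ with weight $c_i\lambda$, where $c_i\in\Q\setminus\{0\}$. The twisted cone $\cL_Y^{\rm tw}$ is defined like $\cL_Y$, with invariants and pairing twisted by the inverse equivariant Euler class of $\bigoplus L_i$. Its inputs $\bt$ may be power series in $z$ over $\C(\lambda)$. The next lemma is a form of the hypergeometric modification of \cite[Section 4]{CCIT09}.

\begin{lemma}\label{lem:twist}
If $f\in\cL_Y$ is homogeneous, then the expansion at $z=0$ of $\sum_nf_n/\prod_i\Gamma_{n_i}(L_i+c_i\lambda)$ lies on $\cL^{\rm tw}_Y$.
\end{lemma}

\begin{proof}
We write the argument for one line bundle; for several, take the product of the operators below. Let $\mathbf s(x)=\sum_{j\ge0}s_jx^j/j!$ with formal $s_j$, and let
\[
g(x)=\sum_{l,m\ge0}s_{l+m-1}\frac{B_m}{m!}\frac{x^l}{l!}(-z)^{m-1},\qquad s_{-1}=0,
\]
where $B_m$ are the Bernoulli numbers. Then $g(x-z)-g(x)=\mathbf s(x)$. Orbifold quantum Riemann--Roch \cite{Tseng}, \cite[Section 4]{CCIT09} says that multiplying the sectors of age $\alpha$ by $e^{g(L-\alpha z)}$ carries $\cL_Y$ to the cone twisted by the multiplicative class $e^{\mathbf s}$. Apply this to $e^{-g(\Theta)}f$, which lies on $\cL_Y$ by Lemma \ref{lem:flow}. The term $f_n$ is multiplied by
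\[
e^{g(L-\langle-n\rangle z)-g(L+nz)}
=\frac{\prod_{a\le n}e^{\mathbf s(L+az)}}{\prod_{a\le0}e^{\mathbf s(L+az)}},\qquad a\in n+\Z .
\]
Each coefficient of the twisted defect of the result is a polynomial in $e^{\pm s_0},s_1,s_2,\dots$, and it vanishes. So we may specialize to $e^{\mathbf s(x)}=1/(x+c\lambda)$.
\end{proof}

\subsection{Root construction}
Let $D=D_1+\dots+D_k$ be a simple normal crossings divisor in $X$. Each $D_i$ is smooth, but need not be connected. For $r\in\Z_{>0}^k$, the stack $X_{D,r}$ is obtained by taking the $r_i$-th root along each $D_i$ in turn \cite{AGV,Cadman}. Its root divisors $E_i$ have simple normal crossings, and $E_i=D_i/r_i$ in cohomology. The symbol $\one_{\langle-n/r\rangle}$ is the unit class of the sectors on which each $\cO(E_i)$ has age $\langle-n_i/r_i\rangle$.

We use the same symbol on the gerbe $Y'\to Y$ of $r$-th roots of a line bundle $L$. The part of $\cI Y'$ on which the root has age $\langle-n/r\rangle$ is a $\mu_r$-gerbe over $\cI_nY$, and we identify their cohomology groups.

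\begin{lemma}\label{lem:gerbe}
A series $f$, homogeneous for $L$, lies on $\cL_Y$ if and only if $f'=\sum_nf_n\one_{\langle-n/r\rangle}$ lies on $\cL_{Y'}$.
\end{lemma}

\begin{proof}
Fix $d$, and fix ages of the root at the markings whose sum is congruent to $L\cdot d/r$. The genus-zero virtual class for $Y'$ then pushes forward to $1/r$ times the one for $Y$. This is \cite[Theorem 4.3]{AJT} for varieties and the push-forward formula of \cite[Section 5]{TT} for stacks. The pairings on corresponding sectors also differ by $1/r$. Hence $\cJ_{Y'}(\bt')=\cJ_Y(\bt)'$ for homogeneous $\bt$. The map $f\mapsto f'$ is injective, so the lemma follows.
\end{proof}

\section{A mirror theorem for root stacks}

\subsection{Admissible series}
Let $R$ be a base for $X$, graded for $\cO(D_1),\dots,\cO(D_k)$. For $K\subset\{1,\dots,k\}$ let $D_K=\bigcap_{i\in K}D_i$, with $D_\emptyset=X$. For $n\in\Q^k$ put
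\[
K(n)=\{i:n_i<0\},\qquad X_n=\cI_nD_{K(n)} .
\]
If $n_i\notin\Z$, the equation of $D_i$ vanishes identically on $\cI_nX$. The remaining $D_i$ cut out a simple normal crossings divisor there. So $X_n\subset\cI_nX$ is the transverse intersection of those $D_i$ for which $n_i$ is a negative integer. We denote all closed embeddings by $\iota$.

\begin{defn}\label{def:adm}
A \emph{series on $(X,D)$} is a collection $G=(G_n)$ of even elements
\[
G_n\in H^*(X_n)\otimes R_n[z,z^{-1}],\qquad G_0\equiv z\bmod\fm .
\]
Its $I$-functions are
\begin{equation}\label{eq:I}
I_K(G)=\sum_n\frac{\iota_*(G_n|_{D_K})}{\prod_{i\notin K}\gamma_{n_i}(D_i)},\qquad
I_{X_{D,r}}(G)=\sum_n\frac{\iota_*\bigl(G_n\one_{\langle-n/r\rangle}\bigr)}{\prod_i\gamma_{n_i/r_i}(D_i/r_i)} .
\end{equation}
In the first formula, $G_n$ is restricted to $\cI_nD_{K\cup K(n)}$ and pushed forward to $\cI D_K$. In the second, it is pulled back to the stack $(X_{D,r})_{n/r}$ attached to the pair $(X_{D,r},\sum E_i)$ and pushed forward to $\cI X_{D,r}$. We call $G$ \emph{admissible} if $I_K(G)\in\cL_{D_K}$ for every $K$.
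\end{defn}

Each formula in \eqref{eq:I} performs one operation for each index $i$. By transversality, operations for different indices commute. For $i\notin K$, let $G^{K,i}$ be obtained by performing the operations of $I_K$ for all $j\ne i$ and summing over these $n_j$. This is a series on the smooth pair $(D_K,D_{K\cup\{i\}})$. Its $I$-functions for the two strata are $I_K(G)$ and $I_{K\cup\{i\}}(G)$.

\subsection{A degeneration construction}\label{sec:W}
Assume that $k=1$, and write $I_X=I_\emptyset$ and $I_D=I_{\{1\}}$. Let $W$ be the $r$-th root stack of
\[
\operatorname{Bl}_{D\times0}(X\times\mathbb A^1)
\]
along the strict transform of $D\times\mathbb A^1$, and let $\pi:W\to X$ be the projection. The map $W\to\mathbb A^1$ is proper. Over $\mathbb A^1\setminus0$ it is the trivial family with fibre $X_{D,r}$.

Let $A\cong X$ be the strict transform of $X\times0$, let $B$ be the preimage of the exceptional divisor, and let $U$ be the root divisor. Then $A\cap U=\emptyset$. The intersection $Z=B\cap U$ is the gerbe of $r$-th roots of $\cO(D)|_D$. The action of $\C^*$ on $\mathbb A^1$ with weight $\lambda$ lifts to $W$, with fixed locus $A\sqcup Z$. The normal bundles are $N_A=\cO(A)$ and $N_Z=\cO(B)\oplus\cO(U)$. Equivariantly $A+B=\lambda$ and $B+rU=\pi^*D$, so
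\begin{equation}\label{eq:weights}
(A,B,U)|_A=(\lambda-D,\ D,\ 0),\qquad
(A,B,U)|_Z=\Bigl(0,\ \lambda,\ \frac{D-\lambda}{r}\Bigr).
\end{equation}
The stack $\cI W$ is smooth and retracts onto its proper central fibre, so its cohomology is pure. Hence $H^*_{\C^*}(\cI W)$ is free over $\C[\lambda]$, and restriction to $\cI A\sqcup\cI Z$ is injective.

Choose a common denominator $N$ for the weights of $R$ which is divisible by the orders of all stabilizers of $W$. Let $\Lambda\subset R[y^{\pm1/N}]$ be the subalgebra generated by
\[
y^{1/N},\qquad R,\qquad y^{-n}R_n\quad(n\in\Q).
\]
It is generated over $\C[y^{1/N}]$ by finitely many nilpotent elements. Give $y^mR_n$ the bidegree $(n,m)$, and write throughout
\[
u=(n+m)/r .
\]
Let $\bar\Lambda$ be the quotient of $\Lambda$ by a proper bigraded ideal containing a power of $y$. To a curve class $\beta$ of $W$ assign $Q^{\pi_*\beta}y^{A\cdot\beta}$. Every effective class is a sum of classes of curves in $A$, in $Z$, and in fibres of $B\to D$. These receive $Q^dy^{-D\cdot d}$, $Q^d$, and positive powers of $y$, respectively. Thus $\bar\Lambda$ is a base for $W$, graded for $(A,B,U)$ by $(m,-m,u)$.

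The evaluation maps of $W$ are proper. So the equivariant cone
\[
\cL_W\subset\bigl(H^*_{\C^*}(\cI W)\otimes\bar\Lambda\bigr)(\!(z^{-1})\!)
\]
is defined by push-forward, without inverting $\lambda$. For homogeneous $f$ and $F\in\{A,Z\}$, let $f^F$ be the restriction to $\cI F$, and let $f^F_{n,m}$ be its part of bidegree $(n,m)$. Then $f^A_{n,m}$ is a class on $\cI_nX$, and it vanishes unless $u\in\Z$. Likewise $f^Z_{n,m}$ is a class on $\cI_nD$, and it vanishes unless $m\in\Z$. In the next lemma, congruences are modulo $\Z$.

\begin{lemma}\label{lem:loc}
Let $f\in\cL_W$ be homogeneous. Then $f^A$ and $f^Z$ are rational in $z$, and the following hold.

\emph{(a)} The expansion of $f^F$ at $z=0$ lies on the cone $\cL_F^{\rm tw}$ twisted by $N_F$.

\emph{(b)} For $u\in\Z$, the poles of $f^A_{n,m}$ other than $0,\infty$ lie at $z=-\lambda/e$ with $e>0$ and $e\equiv m$. With $\omega=(\lambda-D)/e$, the principal part there is
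\begin{equation}\label{eq:recA}
\frac{y^e}{e(z+\omega)}\,
\frac{\prod_{-e<a<0,\,a\equiv-m}(D-a\omega)}
{\prod_{0<a<e,\,a\equiv m}\bigl((e-a)\omega\bigr)\prod_{0<a\le e/r,\,a\equiv0}(-a\omega)}\;
\iota_*f^Z_{n,m-e}(-\omega).
\end{equation}
For $m\in\Z$, the poles of $f^Z_{n,m}$ other than $0,\infty$ lie at $z=\lambda/e$ with $e>0$ and $e/r\equiv u$. With $\omega=(D-\lambda)/e$, the principal part there is
\begin{equation}\label{eq:recZ}
\frac{r\,y^e}{e(z+\omega)}\,
\frac{\prod_{-e<a\le0,\,a\equiv0}(\lambda-a\omega)}
{\prod_{0<a\le e,\,a\equiv0}(-a\omega)\prod_{0<a<e/r,\,a\equiv u}\bigl((e/r-a)\omega\bigr)}\;
\iota^*f^A_{n,m-e}(-\omega).
\end{equation}
\end{lemma}

\begin{proof}
Write $f=\cJ_W(\bt)$ and apply virtual localization \cite{GP}, grouping the graphs as in \cite{Brown,CCIT15}. A complete invariant irreducible curve lies in $A$, in $Z$, or in a fibre of $B\to D$. Two covers of fibres which meet at a node have tangent weights of the same sign there. Such a node cannot be smoothed within the fixed locus, so the fixed loci are indexed by the usual bipartite trees.

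The terms of $f^F$ in which the distinguished marking lies on a stable vertex have poles only at $z=0$. Their sum is the twisted version of $P_F$, evaluated at $\bt|_F$ plus the sum of the remaining graph contributions. This proves (a).

In the remaining contributions, the marking is an end $p_0$ of an edge $C$. Let the other end $p_\infty$ map to the fixed component $F'$. The degrees of $(A,B,U)$ on $C$ are $(e,-e,e/r)$ for some $e>0$. The class $\omega$ in the statement is the Chern class of the tangent line to the coarse curve at $p_0$, so the marking contributes $1/(z+\omega)$. The point $p_\infty$ may be unmarked, marked, or a node. These cases give the three terms of $z+\bt+P_W(\bt)$, restricted to $F'$ and evaluated at $z=-\omega$. The order of a node cancels between its smoothing factor and the gluing over the rigidified inertia stack.

Next we count edges. Consider a point of $D$ whose stabilizer $H$ acts on the normal line by the character $\chi$. An edge over it is determined by $e$ and by its monodromy $h\in H$ at the end over $Z$, subject to $\chi(h)=\exp(2\pi\sqrt{-1}\,e)$. On the universal cover of $C\setminus\{p_0,p_\infty\}$ one reads off its automorphism group as
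\[
\bigl\{(s,h')\in\mathbb R\times C_H(h):\exp(2\pi\sqrt{-1}\,es)=\chi(h')\bigr\}\big/\langle(1,h)\rangle .
\]
This group has order $e\,|C_H(h)|$. So the space of edges has degree $1/e$ over the corresponding part of $\cI D\subset\cI A$, and degree $r/e$ over that of $\cI Z$.

It remains to divide by the Euler class of the moving part of $H^0(C,TW)-H^1(C,TW)$, and to multiply by the Euler class of the age zero part of $N_F$. In $K$-theory,
\[
TW|_B=\pi^*TD+\cO(A)+\cO(B)+\cO(U)-\cO .
\]
The first and last terms have no moving part. Consider a line bundle of degree $\delta$ on $C$, with Chern class $\ell$ and age $\alpha$ at $p_0$. The Chern roots of its cohomology are $\ell-a\omega$ with $a\equiv\alpha$, where $0\le a\le\delta$ for $H^0$ and $\delta<a<0$ for $H^1$. In bidegree $(n,m)$, the ages of $(A,B,U)$ at $p_0$ are congruent to $(m,-m,u)$. Inserting \eqref{eq:weights} and discarding the two zero roots gives \eqref{eq:recA} and \eqref{eq:recZ}.
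\end{proof}

\subsection{Construction of the $I$-function}
We keep $k=1$. Let $G$ be any series on $(X,D)$. For $\nu=(m,-m,u)$, let $W_\nu$ be the stack attached to the pair $(W,A+B+U)$ in the same way as $X_n$ to $(X,D)$. If $n=ru-m$ is negative, then $-m<0$ or $u<0$. Hence $\pi$ always maps $W_\nu$ to $X_n$. Define
\[
I_W=\sum_{n,m}y^m\,\frac{\iota_*\pi^*G_n}{\gamma_m(A)\,\gamma_{-m}(B)\,\gamma_u(U)},
\qquad \iota:W_\nu\hookrightarrow\cI W,
\]
expanded in $z^{-1}$. Since $A\cap U=\emptyset$, the stack $W_\nu$ is empty unless $m$ or $u$ is a nonnegative integer. So the coefficients lie in $\Lambda$. Over $\bar\Lambda$, the series $I_W$ is homogeneous and is congruent to $z$ modulo the maximal ideal.

Put $\widetilde G_{n,m}=G_n$ for $m\le0$ and $\widetilde G_{n,m}=\iota_*(G_n|_D)$ for $m>0$. By \eqref{eq:weights} and the self-intersection formula, the nonzero restrictions of $I_W$ are
\begin{align}
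I^A_{n,m}&=\frac{y^m\,\widetilde G_{n,m}}{\Gamma_m(\lambda-D)\,\gamma_{-m}(D)\,\Gamma_u(0)}&&(u\in\Z_{\ge0}),\label{eq:IA}\\
I^Z_{n,m}&=\frac{y^m\,G_n|_D}{\Gamma_m(0)\,\Gamma_{-m}(\lambda)\,\Gamma_u((D-\lambda)/r)}&&(m\in\Z_{\ge0}).\label{eq:IZ}
\end{align}
Here $\Gamma_j(0)=j!\,z^j$ for integers $j\ge0$, while $1/\Gamma_j(0)=0$ for integers $j<0$. Equivalently, $I^A=\Phi_A(I_X(G))$ and $I^Z=\Phi_Z(I_D(G))$ for the linear maps
\begin{align*}
\Phi_A(f)&=\sum_n\sum_{u\in\Z_{\ge0}}\frac{y^{ru-n}}{u!\,z^u}\,
\frac{\prod_{c=0}^{ru-1}\bigl(D+(n-c)z\bigr)}{\Gamma_{ru-n}(\lambda-D)}\,f_n,\\
\Phi_Z(f)&=\sum_n\sum_{m\in\Z_{\ge0}}\frac{y^m}{m!\,z^m}\,
\frac{f_n\,\one_{\langle-u\rangle}}{\Gamma_{-m}(\lambda)\,\Gamma_u((D-\lambda)/r)} .
\end{align*}

\begin{lemma}\label{lem:vertex}
After expansion at $z=0$, the map $\Phi_A$ sends homogeneous points of $\cL_X$ to $\cL_A^{\rm tw}$, and $\Phi_Z$ sends homogeneous points of $\cL_D$ to $\cL_Z^{\rm tw}$.
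\end{lemma}

\begin{proof}
The homomorphism $R\to\bar\Lambda$ which multiplies $R_n$ by $y^{-n}$ carries $Q^d$ to the Novikov variable of $A$. So $\sum y^{-n}f_n\in\cL_A$ for $f\in\cL_X$. The weight $-m$ is a grading for $\cO(D)$ on $A$; let $\Theta$ be its operator. Apply
\[
\exp\bigl(y^r\,\Theta(\Theta-z)\cdots(\Theta-(r-1)z)/z\bigr),
\]
which preserves $\cL_A$ by Lemma \ref{lem:flow}. The result is homogeneous for $\cO(A)|_A$ with the weight $m$. Lemma \ref{lem:twist} turns it into $\Phi_A(f)$.

For $f\in\cL_D$, the point $e^{y/z}f\in\cL_D$ is homogeneous for $\cO(D)|_D$ with the weight $n+m$. Apply Lemma \ref{lem:gerbe}, and then Lemma \ref{lem:twist} for $\cO(B)|_Z$ and $\cO(U)|_Z$ with the weights $-m$ and $u$. The result is $\Phi_Z(f)$.
\end{proof}

\begin{lemma}\label{lem:edge}
For every series $G$, the series $I_W$ satisfies Lemma \ref{lem:loc}\emph{(b)}.
\end{lemma}

\begin{proof}
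Away from $0$ and $\infty$, the poles of \eqref{eq:IA} come from the factors $e(z+\omega)$ of $\Gamma_m(\lambda-D)$, where $m-e\in\Z_{\ge0}$. Those of \eqref{eq:IZ} come from the factors $(e/r)(z+\omega)$ of $\Gamma_u((D-\lambda)/r)$, where $u-e/r\in\Z_{\ge0}$. If $m-e$, respectively $u-e/r$, is a negative integer, there is no pole, and the term of bidegree $(n,m-e)$ on the other fixed component vanishes.

The principal part is found by setting $z=-\omega$ in all the other factors. Use the identity
\[
\frac1{\Gamma_\nu(\ell)}=\frac1{\Gamma_{\nu-\delta}(\ell+\delta z)}\cdot
\frac{\prod_{a\le0,\,a\equiv\nu}(\ell+az)}{\prod_{a\le\delta,\,a\equiv\nu}(\ell+az)}
\]
for the three divisors $A,B,U$, with $(\nu,\delta)=(m,e)$, $(-m,-e)$, $(u,e/r)$. At $z=-\omega$, the shift $\ell\mapsto\ell+\delta z$ turns one triple in \eqref{eq:weights} into the other. So the shifted $\Gamma$'s form the denominator of the term of bidegree $(n,m-e)$ on the other fixed component. The finite products left over are those in \eqref{eq:recA} and \eqref{eq:recZ}.

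Only the factor $D$ needs separate attention. At a pole of \eqref{eq:IA} we have $m>0$. The factor with $a=0$ is then omitted from $1/\gamma_{-m}(D)$ and from \eqref{eq:recA}, and both sides carry $\iota_*$. For \eqref{eq:recZ} we use $\iota^*\widetilde G_{n,m-e}/\gamma_{e-m}(D)=G_n|_D/\Gamma_{e-m}(D)$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $f=\cJ_W([I_W]_+-z)$, and let $\bar\fm$ be the maximal ideal of $\bar\Lambda$.

\emph{(a)} Let $0\ne\eta\in\bar\fm$ have pure bidegree and parity, with $\eta\bar\fm=0$. Suppose the expansions at $z=0$ satisfy $I^F=h^F+\eta v^F$ with $h^F\in\cL_F^{\rm tw}$, for $F=A,Z$. Then $I_W-f=\eta\Delta$, where
\[
\Delta\in z^{-1}H^*_{\C^*}(\cI W)[\![z^{-1}]\!],\qquad \Delta^F=[v^F]_- .
\]

\emph{(b)} If $I^F\in\cL_F^{\rm tw}$ for $F=A,Z$, then $I_W=f$.
\end{lemma}

\begin{proof}
We prove both by induction on $\dim\bar\Lambda$. For $\bar\Lambda=\C$ we have $I_W=f=z$.

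In (a), statement (b) over $\bar\Lambda/(\eta)$ gives $I_W-f=\eta\Delta$. Each $\Delta^F$ is rational in $z$ and vanishes at infinity. Both $I_W$ and $f$ satisfy \eqref{eq:recA} and \eqref{eq:recZ}, and $y^e\eta=0$. So $\Delta^F$ has no pole except $z=0$. The points $f^F$ and $h^F$ of $\cL_F^{\rm tw}$ differ by $\eta(v^F-\Delta^F)$. By the twisted version of \eqref{eq:contract}, they have the same principal part at $0$. Thus $\Delta^F=[v^F]_-$.

For (b), choose any $\eta$ as in (a) and take $v^F=0$. Then $\Delta$ vanishes on the fixed locus, so $\Delta=0$.
\end{proof}

We return to an arbitrary number $k$ of components.

\begin{theorem}\label{thm:main}
If $G$ is admissible, then $I_{X_{D,r}}(G)\in\cL_{X_{D,r}}$ for every $r\in\Z_{>0}^k$.
\end{theorem}

\begin{proof}
First let $k=1$. Take $\bar\Lambda=\Lambda/(y^M)$. The exponents of $y$ in $\Lambda$ are bounded below, so $R\to\bar\Lambda$ is injective for large $M$. Lemmas \ref{lem:vertex} and \ref{lem:compare} give $I_W\in\cL_W$.

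Restrict to $W^*=X_{D,r}\times\C^*$, for which $H^*_{\C^*}(\cI W^*)=H^*(\cI X_{D,r})$. Every stable map lies in a fibre of $W\to\mathbb A^1$. Over $\C^*$, the genus-zero moduli spaces and their virtual classes are those of $X_{D,r}$ times $\C^*$. Hence restriction sends $\cL_W$ to $\cL_{X_{D,r}}$. The terms of $I_W$ with $m\ne0$ are supported on $A\cup B$ and restrict to zero. Those with $m=0$ restrict to $I_{X_{D,r}}(G)$.

For $k>1$, perform the operation of $I_{X_{D,r}}$ for the index $1$ only, and sum over $n_1$. This gives a series $G'$ on $(X_{D_1,r_1},D_2+\dots+D_k)$. For $K\subset\{2,\dots,k\}$, the corresponding stratum is the root stack of $(D_K,D_{K\cup\{1\}})$, and $I_K(G')$ is the root stack $I$-function of $G^{K,1}$. So $G'$ is admissible by the case $k=1$, and we conclude by induction on $k$.
\end{proof}

\subsection{A refinement of the degeneration construction}
Applied to a series which is admissible only modulo a small ideal, the same construction shows that admissible series exist. Call $0\ne\epsilon\in\fm$ \emph{small} if it has pure weight and parity and $\epsilon\fm=0$. Every graded base other than $\C$ has a small element.

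\begin{lemma}\label{lem:defect}
Let $k=1$, and let $\epsilon$ be small of weight $n$. Suppose $G$ is admissible modulo $\epsilon$, and let $\epsilon o_X$ and $\epsilon o_D$ be the defects of $I_X(G)$ and $I_D(G)$. If $n\ge0$, then $o_X=0$ implies $o_D=0$. If $n<0$, then $o_D=0$ implies $o_X=0$.
\end{lemma}

\begin{proof}
Take $r=1$. Put $\eta=\epsilon y^{\max(0,-n)}$ and $\bar\Lambda=\Lambda/(y^M,y^{1/N}\eta)$. The ideal $(y^{1/N}\eta)$ equals $y^{1/N}\eta\,\C[y^{1/N}]$. So for large $M$ we have $\eta\ne0$ and $\eta\bar\fm=0$ in $\bar\Lambda$. The series $I_X(G)-\epsilon o_X$ and $I_D(G)-\epsilon o_D$ are homogeneous points of their cones. By Lemma \ref{lem:vertex}, Lemma \ref{lem:compare}(a) applies with
\[
(v^A,v^Z)=\Bigl(0,\frac{o_D}{\Gamma_n(D-\lambda)}\Bigr)\quad(n\ge0),\qquad
(v^A,v^Z)=\Bigl(\frac{o_X}{\Gamma_{-n}(\lambda-D)},0\Bigr)\quad(n<0).
\]
In particular $[v^F]_-=\Delta^F$ is polynomial in $\lambda$.

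Let $n\ne0$, and suppose the defect in question is nonzero, with most singular term $\phi z^{-p}$, $p\ge1$. The coefficient of $z^{-p}$ in the corresponding $v^F$ is $\pm\phi/(\lambda-D)^{\lceil|n|\rceil}$. This is not polynomial in $\lambda$, a contradiction.

Let $n=0$. Then $\Delta^A=0$ and $\Delta^Z=o_D$. The part of $\cI B$ on which $A,B,U$ have age zero is a $\bbP^1$-bundle over $\cI_0D$. By localization, the integral of $\Delta$ along its fibres is $o_D/(D-\lambda)$. This must be polynomial in $\lambda$, so $o_D=0$.
\end{proof}

For any $k$, the weight $n$ part of $I_{K(n)}(G)$ is $G_n/\prod_{n_i>0}\gamma_{n_i}(D_i)$. Define the \emph{input} $\bt=(\bt_n)$ of $G$ by
\[
\Bigl[\,G_n\Big/\prod_{n_i>0}\gamma_{n_i}(D_i)\Bigr]_+=\delta_{n,0}\,z+\bt_n .
\]

\begin{prop}\label{prop:exist}
Every collection of even elements $\bt_n\in H^*(X_n)\otimes(\fm\cap R_n)[z]$ is the input of a unique admissible series. This series is the unique solution of
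\begin{equation}\label{eq:rec}
G_n=\prod_{n_i>0}\gamma_{n_i}(D_i)\cdot
\Bigl(\delta_{n,0}\,z+\bt_n+P_{D_{K(n)}}\bigl([I_{K(n)}(G)]_+-z\bigr)_n\Bigr).
\end{equation}
\end{prop}

\begin{proof}
By homogeneity the right side is a class on $X_n$. By \eqref{eq:contract}, its value modulo $\fm^{j+1}$ depends only on $G$ modulo $\fm^j$. So \eqref{eq:rec} has a unique solution, reached after finitely many iterations. The equation says that $G$ has input $\bt$ and that, for each $n$, the defect of $I_{K(n)}(G)$ has no part of weight $n$. Any admissible series with input $\bt$ satisfies it.

We show that the solution is admissible, by induction on $\dim R$. Let $\epsilon$ be small of weight $n$. Then $G$ is admissible modulo $\epsilon$, so the defect of $I_K(G)$ has the form $\epsilon o_K$. By \eqref{eq:rec} we have $o_{K(n)}=0$. For $i\notin K$, Lemma \ref{lem:defect} applied to $G^{K,i}$ gives
\[
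o_K=0\Rightarrow o_{K\cup\{i\}}=0\quad\text{if }i\notin K(n),\qquad
o_{K\cup\{i\}}=0\Rightarrow o_K=0\quad\text{if }i\in K(n).
\]
Every subset is reached from $K(n)$ by adding indices outside $K(n)$ and deleting indices in $K(n)$. So all $o_K$ vanish.
\end{proof}

\begin{theorem}\label{thm:converse}
If $I_{X_{D,r}}(G)\in\cL_{X_{D,r}}$ for every $r$, then $G$ is admissible.
\end{theorem}

\begin{proof}
Let $G'$ be the admissible series with the same input, and let $\epsilon$ be small of weight $n$. By induction on $\dim R$, the two series agree modulo $\epsilon$. So $G-G'=\epsilon\,o\prod_{n_i>0}\gamma_{n_i}(D_i)$ with $o\in z^{-1}H^*(X_n)[z^{-1}]$. Choose $r_i=1$ when $n_i\ge0$, and $r_i>-n_i$ when $n_i<0$. Then $(X_{D,r})_{n/r}$ is a union of components of $\cI X_{D,r}$ and a gerbe over $X_n$, and
\[
I_{X_{D,r}}(G)-I_{X_{D,r}}(G')=\epsilon\,o\,\one_{\langle-n/r\rangle}.
\]
Two points of the cone with the same polynomial part coincide, so $o=0$.
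\end{proof}

\subsection{The extended $I$-function}
For each $n\in\Q_{\le0}^k$ choose a basis $\{\phi_{n,\alpha}\}$ of $H^*(X_n)$ consisting of classes of pure degree. For $l\ge0$ let $x_{n,\alpha,l}$ be a variable of weight $n$, with the parity of $\phi_{n,\alpha}$. Let $\GG$ be the admissible series over $\C[\![Q,x]\!]$ with input
\[
\bt_n=\sum_{\alpha,l}x_{n,\alpha,l}\,z^l\phi_{n,\alpha}\quad(n\in\Q^k_{\le0}),\qquad \bt_n=0\quad\text{otherwise}.
\]
It does not depend on $r$. A \emph{specialization} to a base $(R',\fm')$, which need not be graded, sends the variables to elements of $\fm'$ of the same parity, almost all zero.

\begin{theorem}\label{thm:whole}
Fix $r$, and set $x_{n,\alpha,l}=0$ unless $-r_i<n_i\le0$ for all $i$. Over any base $R'$, every point of $\cL_{X_{D,r}}$ is obtained from $I_{X_{D,r}}(\GG)$ by a unique specialization of the remaining variables.
\end{theorem}

\begin{proof}
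For $n$ in this range, the stacks $(X_{D,r})_{n/r}$ partition $\cI X_{D,r}$, and each has the same coarse space as $X_n$. So the classes $\phi_{n,\alpha}\one_{\langle-n/r\rangle}$ form a basis of $H^*(\cI X_{D,r})$. Also $\gamma_{n_i/r_i}=1$. Modulo the $Q^d$ with $d\ne0$ and the terms quadratic in $x$, equation \eqref{eq:rec} gives
\[
I_{X_{D,r}}(\GG)\equiv z+\sum x_{n,\alpha,l}\,z^l\phi_{n,\alpha}\one_{\langle-n/r\rangle}.
\]
Thus, for any $\bt$, the equation $[I_{X_{D,r}}(\GG)]_+=z+\bt$ is solved uniquely for $x$, one power of $\fm'$ at a time. By Theorem \ref{thm:main}, the resulting specialization is $\cJ_{X_{D,r}}(\bt)$.
\end{proof}

In the nef case we recover the formulas of \cite{FTY,TYa}, now over a stack.

\begin{cor}\label{cor:nef}
Suppose every $D_i$ is nef. Let $t\in H^*(X)$ be a formal parameter of weight $0$, and let $x_1,\dots,x_s$ be even variables of weights $-a_1,\dots,-a_s$, with $a_j\in\Z^k_{\ge0}$. Then
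\begin{equation}\label{eq:Gnef}
G=e^{(x_1+\dots+x_s)/z}\sum_dJ_{X,d}(t,z)Q^d\prod_i\gamma_{D_i\cdot d}(D_i),
\end{equation}
with its weight $n$ part restricted to $X_n$, is admissible. Consequently
\[
\sum_d\sum_{\mathbf l\in\Z^s_{\ge0}}J_{X,d}(t,z)Q^d\frac{x^{\mathbf l}}{\mathbf l!\,z^{|\mathbf l|}}
\prod_i\frac{\Gamma_{D_i\cdot d}(D_i)}{\Gamma_{n_i/r_i}(D_i/r_i)}\;\one_{\langle-n/r\rangle},
\qquad n_i=D_i\cdot d-\sum_jl_ja_{j,i},
\]
lies on $\cL_{X_{D,r}}$.
\end{cor}

\begin{proof}
First let $x=0$. All weights are nonnegative, so $K(n)=\emptyset$ and $I_\emptyset(G)=J_X(t,z)$. Hence $G$ solves \eqref{eq:rec} and is admissible. Next, for any series $G$ we have
\[
I_K(x_jG)=x_j\prod_{i\notin K}\prod_{c=0}^{a_{j,i}-1}(\Theta_i-cz)\,I_K(G).
\]
So multiplication by $e^{x_j/z}$ preserves admissibility, by Lemma \ref{lem:flow}(b). Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Examples}

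\begin{example}\label{ex:F2}
Let $D$ be the $(-2)$-curve in the Hirzebruch surface $X=\mathbb F_2$. Take $R=\C[q]/(q^2)$, where $q=Q^{[D]}$ and the variable of the fibre class is zero. For the input $0$, the recursion gives $G_0=z$ and $G_{-2}=qz/(p+z)^2$, where $p$ is the point class of $D\cong\bbP^1$. So for $r\ge3$,
\[
J_{X_{D,r}}(0,z)=z+\frac{qz}{(p+z)^2}\,\one_{2/r}.
\]
On the other hand $J_{X,[D]}=0$, because $[D]$ is not effective on the deformation $\bbP^1\times\bbP^1$. Multiplying the terms of $J_X(0,z)$ of nonzero degree by any factors therefore gives $z$, which is not on $\cL_{X_{D,r}}$.
\end{example}

\begin{example}
Let $D\subset\bbP^2$ be a smooth cubic and $H$ the hyperplane class. Take the non-ambient input $\bt_{-1}=\xi=x\alpha+x'\beta$. Here $\alpha,\beta$ is a basis of $H^1(D)$, and $x,x'$ are odd of weight $-1$. Put $\theta=\frac12\int_D\xi^2$. The terms of negative weight are $G_{-1}=\xi$ and $G_{-2}=\xi^2/2z$, so $[I_X(G)]_+=z-\theta H^2$. The other terms are read off from $J_{\bbP^2}(-\theta H^2,z)$:
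\[
G=\xi+\frac{\xi^2}{2z}
+\sum_{d\ge0}Q^d\frac{z\,\gamma_{3d}(3H)}{\gamma_d(H)^3}
-\theta\sum_{d>0}Q^d\frac{(H+dz)^2\,\gamma_{3d-2}(3H)}{\gamma_d(H)^3}.
\]
For every $r>1$ this gives an $I$-function of $\bbP^2_{D,r}$ with odd insertions of age $1/r$.
\end{example}

\section{A mirror theorem for relative pairs}

In this section $X$ is a smooth projective variety, the $D_i$ are irreducible, and all weights are integral.

\subsection{Genus-zero formalism of relative theory}
For $c\in\Z^k$ let $\supp c=\{i:c_i\ne0\}$. The space of insertions is
\[
\mathfrak H=\bigoplus_{c\in\Z^k}H^*(D_{\supp c}).
\]
We write $[\phi]_c$ for a class of contact order $c$. The pairing of $[\phi]_c$ and $[\phi']_{c'}$ is $\int_{D_{\supp c}}\phi\phi'$ if $c+c'=0$, and zero otherwise. For $|c_i|<r_i/2$, the identification
\begin{equation}\label{eq:ident}
[\phi]_c\ \longleftrightarrow\ \Bigl(\prod_{c_i<0}r_i\Bigr)\,\phi\,\one_{\langle c/r\rangle}
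\end{equation}
matches this pairing with that of $X_{D,r}$.

Fix a degree $d$ and contact orders with sum $(D_i\cdot d)_i$. For large pairwise coprime $r_i$, the genus-zero invariants of $X_{D,r}$ with the insertions \eqref{eq:ident} do not depend on $r$. For $k=1$ they equal the relative invariants, by \cite{ACW} and \cite[Theorem 6.1]{FWY}. For $k>1$ the independence is proved in \cite{TYb}, and the limits are by definition the invariants of $(X,D)$. They define the cone $\cL_{(X,D)}$ as before.

We call $f=\sum_n[f_n]_{-n}$ \emph{homogeneous} if each $f_n$ has weight $n$. Over a fixed base, the defect of such a series involves only finitely many degrees and lists of contact orders. We may therefore fix $r$ so large that $f\in\cL_{(X,D)}$ if and only if $f\in\cL_{X_{D,r}}$ under \eqref{eq:ident}. We also require $r_i>4|n_i|$ for all weights $n$ of the base.

\subsection{The $I$-function for relative invariants}
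For such $r$, the factor $\gamma_{n_i/r_i}(D_i/r_i)$ is $(D_i+n_iz)/r_i$ if $n_i>0$, and $1$ otherwise. So Theorem \ref{thm:main} becomes the following statement.

\begin{theorem}\label{thm:rel}
For every admissible series $G$, the series
\[
I_{(X,D)}(G)=\sum_n\left[\frac{G_n|_{D_{\supp n}}}{\prod_{n_i>0}(D_i+n_iz)}\right]_{-n}
\]
lies on $\cL_{(X,D)}$.
\end{theorem}

To reach the rest of the cone, we construct vector fields on it. Put $Y=X_{D,r}$, and let $Y_K$ be the root stack of $D_K$ along the $D_i$ with $i\notin K$. On $Y_K$ we use \eqref{eq:ident} for the indices outside $K$. A homogeneous series on $Y_K$ is then a collection
\[
g_n\in H^*(D_{K\cup\supp n})\otimes R_n[z,z^{-1}].
\]
Define maps between homogeneous series on $Y$ and on $Y_K$ by
\[
(\res_Kf)_n=\prod_{i\in K,\ n_i>0}(D_i+n_iz)\cdot f_n|_{D_K},\qquad
(\gys_Kg)_n=\prod_{i\in K,\ n_i<0}(D_i+n_iz)\cdot\iota_*g_n .
\]
These formulas do not involve $r$. The form $\Omega$ pairs $f_n(-z)$ with the term of weight $-n$, so the projection formula gives
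\begin{equation}\label{eq:adjoint}
\Omega(f,\gys_Kg)=\text{the weight zero part of }\Omega(\res_Kf,g).
\end{equation}

\begin{prop}\label{prop:tangent}
Let $f\in\cL_Y$ be homogeneous. Then $\res_Kf\in\cL_{Y_K}$. If $g$ is homogeneous and tangent to $\cL_{Y_K}$ at $\res_Kf$, then $\gys_Kg\in T_f$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:exist} to the pair $(Y,\sum E_i)$, whose weights are $n/r$. Their entries lie strictly between $-1$ and $1$, so each $Y_{n/r}$ is a union of components of $\cI Y$. Let $G$ be the admissible series on this pair with input $[f]_+-z$. Since $\gamma_\nu=1$ for $-1<\nu\le0$, the point $I_\emptyset(G)\in\cL_Y$ has polynomial part $[f]_+$. Hence $I_\emptyset(G)=f$, and
\[
I_K(G)=\sum_n\ \prod_{i\in K,\ n_i>0}\frac{D_i+n_iz}{r_i}\cdot[f_n]_{-n}\big|_{E_K}
\]
lies on the cone of $E_K=\bigcap_{i\in K}E_i$. The denominators $r_i$ cancel the corresponding factors in \eqref{eq:ident}. Since $E_K$ is an iterated root gerbe over $Y_K$, Lemma \ref{lem:gerbe} gives the first claim.

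Let $c$ be a weight of $R$, and let $v\in T_f$ have polynomial part $z^l[\phi]_c$. Adjoin to $R$ an element $\eta$ of weight $-c$, with the parity of $\phi$ and with $\eta^2=0$. Then $f+\eta v$ is a homogeneous point of $\cL_Y$. The weights of $R[\eta]$ satisfy $|n_i|<r_i/2$, so the first claim applies to this point. It shows that $\res_K(\eta v)$ is tangent at $\res_Kf$. Tangent spaces are isotropic, so \eqref{eq:adjoint} gives $\Omega(v,\gys_Kg)=0$.

Now let $v'\in T_f$ have the same polynomial part as $\gys_Kg$. The difference $\gys_Kg-v'$ is homogeneous, has only negative powers of $z$, and is orthogonal to every $v$ as above. It is therefore orthogonal to every $z^l[\phi]_c$ with $c$ a weight of $R$, and so it vanishes.
\end{proof}

\subsection{The extended $I$-function for relative invariants}
The series $\GG$ has variables $x_{n,\alpha,l}$ for $n\in\Z^k_{\le0}$, which correspond to nonnegative contact orders. For every other $n\in\Z^k$ put
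\[
K^+(n)=\{i:n_i>0\},\qquad \bar n=(-|n_1|,\dots,-|n_k|),\qquad\phi_{n,\alpha}=\phi_{\bar n,\alpha}.
\]
Introduce new variables $x_{n,\alpha,l}$ of weight $n$, with the parity of $\phi_{n,\alpha}$. Define
\begin{equation}\label{eq:V}
\V=\sum_{n\notin\Z^k_{\le0}}\sum_{\alpha,l}
\gys_{K^+(n)}\circ\Bigl(z^lx_{n,\alpha,l}\frac{\partial}{\partial x_{\bar n,\alpha,0}}\Bigr)\circ\res_{K^+(n)} .
\end{equation}
The derivation in the middle has weight $n-\bar n$, which is zero outside $K^+(n)$. So it acts on homogeneous series on $Y_{K^+(n)}$.

\begin{theorem}\label{thm:relwhole}
The series $e^{\V}I_{(X,D)}(\GG)$ lies on $\cL_{(X,D)}$. Over any base, every point of $\cL_{(X,D)}$ is obtained from it by a unique specialization of the variables $x_{n,\alpha,l}$, $n\in\Z^k$.
\end{theorem}

\begin{proof}
Keep a finite set of variables which is closed under $x_{n,\alpha,l}\mapsto x_{\bar n,\alpha,0}$, and truncate in $Q$ and in the total degree in $x$. These quotients are cofinal, and the derivations in \eqref{eq:V} descend to them. The operator $\V$ is nilpotent on each, since it raises the degree in the new variables.

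Let $f$ be a homogeneous point of the cone. A derivation of the base which kills every $Q^d$ sends $\res_Kf\in\cL_{Y_K}$ to a tangent vector, and tangent spaces are stable under multiplication by $z$. So $\V f\in T_f$ by Proposition \ref{prop:tangent}. The first claim follows from Theorem \ref{thm:rel} and Lemma \ref{lem:flow}(a).

The operator $\V$ sends $x_{n',\alpha,0}[\phi_{n',\alpha}]_{-n'}$, for $n'\in\Z^k_{\le0}$, to the sum of the terms $x_{n,\alpha,l}z^l[\phi_{n,\alpha}]_{-n}$ with $\bar n=n'$ and $n\ne n'$. It kills $z$ and the other linear terms. Hence, modulo the $Q^d$ with $d\ne0$ and the terms quadratic in $x$,
\[
e^{\V}I_{(X,D)}(\GG)\equiv z+\sum_{n\in\Z^k}\sum_{\alpha,l}x_{n,\alpha,l}\,z^l[\phi_{n,\alpha}]_{-n}.
\]
The classes $[\phi_{n,\alpha}]_{-n}$ form a basis of $\mathfrak H$. We conclude as in Theorem \ref{thm:whole}.
\end{proof}

\begin{remark}
By \cite{BNR}, the genus-zero logarithmic invariants of $(X,D)$ with fixed numerical data equal the invariants considered here for a suitable iterated blowup along strata. Exceptional divisors are not nef, but Theorem \ref{thm:relwhole} applies to these blowups.
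\end{remark}

When $D$ is smooth and the negative contact markings carry the unit class, a variant of this flow can be integrated in closed form. Let $k=1$, and write $\res$ and $\gys$ for the maps with $K=\{1\}$. With $\Theta=D+z\partial$ we have
\[
\res\circ\gys=\Theta,\qquad \res I_{(X,D)}(G)=I_D(G).
\]

\begin{theorem}\label{thm:closed}
Let $D$ be smooth and $G$ admissible. Let $w=\sum_{b\ge1}w_b$, where $w_b\in\fm$ is even of weight $b$. Then
\[
I_{(X,D)}(G)+\gys\sum_{j\ge1}\frac{w^j}{j!\,z^j}\,\Theta^{j-1}I_D(G)
\]
lies on $\cL_{(X,D)}$. In particular, if $D$ is nef, then \eqref{eq:closed} lies on $\cL_{(X,D)}$.
\end{theorem}

\begin{proof}
Let $f_s$ be this series with $w$ replaced by $sw$, and put
\[
h_s=\sum_{j\ge0}\frac{s^jw^j}{j!\,z^j}\,\Theta^jI_D(G).
\]
Then $df_s/ds=\gys(wh_s/z)$. The relation $\Theta\circ w^j=w^j\Theta+jz\,w^{j-1}\partial w$ gives $\res f_s=(1+s\,\partial w)h_s$. Therefore
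\[
\frac{df_s}{ds}=\V_sf_s,\qquad \V_s=\gys\circ\frac{w}{z(1+s\,\partial w)}\circ\res .
\]
The operator $\V_s$ is polynomial in $s$, since $\partial w$ is nilpotent. For a homogeneous point $f$ of the cone, the tangent space at $\res f$ is an $R$-module containing $(\res f)/z$. So $\V_sf\in T_f$ by Proposition \ref{prop:tangent}. Theorem \ref{thm:rel} and Lemma \ref{lem:flow}(a) now show that $f_1$ lies on the cone.

For nef $D$, take the series \eqref{eq:Gnef} with one variable $x_a$ of weight $-a$ for each $a\ge1$. On its term of weight $p$, the operator $\Theta$ acts by $D+pz$. Multiplication by $w^{\mathbf j}$ changes the weight to $n$. On a class restricted from $X$, the map $\gys$ then multiplies by $(D+nz)^{\varepsilon(n)}$; for $n=0$ this is the identity $\iota_*\iota^*=D$. This gives \eqref{eq:closed}.
\end{proof}

\begin{example}
Let $D$ be a hyperplane in $\bbP^N$, and set $t=0$ and $x=0$ in \eqref{eq:closed}. The polynomial part is $z+\sum_bw_b[\one]_{-b}$, so the series is a $J$-function with no change of variables. For $d>0$ and any $b_1,\dots,b_l\ge1$ we obtain
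\[
\Bigl\langle\bar\psi^{Nd-1}[\mathrm{pt}]_{d+b_1+\dots+b_l},\,[\one]_{-b_1},\dots,[\one]_{-b_l}\Bigr\rangle^{(\bbP^N,D)}_{0,l+1,d}
=\frac{d^{\,l-1}}{(d!)^N}.
\]
\end{example}

\end{document}
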